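\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}

\title{THE ABJ(M) FOUR--POINT AMPLITUDE AND ITS EFFECTIVE COUPLING AT ALL LOOPS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study to all loop orders the scaling function of the planar four--point amplitude in $\mathcal N=6$ Chern--Simons--matter theories. We assume the amplituhedron integrand and the infrared properties on which the existing four--loop results rest. The two colors of its bipartite expansion are given independent couplings $\lambda_1,\lambda_2$, as the unitarity cuts of the ABJ model require. The dependence on $\lambda_1-\lambda_2$ can then be resummed. We prove that the scaling function depends on a single combination of the couplings, and that this combination is the interpolating function conjectured by Gromov and Sizov for ABJM and by Cavagli\`a, Gromov and Levkovich-Maslyuk for ABJ. Neither integrability nor localization is used. We obtain the scaling function exactly in $\lambda_1$ through order $\lambda_2^2$. At every loop order, all its coefficients but one are fixed by lower orders.
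\end{abstract}

\section{Introduction}

The planar four--point amplitude of the ABJM theory \cite{ABJM} receives its first correction at two loops. This correction was computed in \cite{BLMPS,CH} and agrees with the light--like Wilson loop of \cite{HPW}. On this basis Bianchi, Leoni, Mauri, Penati and Santambrogio \cite{BLMPS} proposed that the ratio to the tree amplitude has the BDS form \cite{BDS}
\begin{equation}\label{BDS}
\ln\cM_4={\rm Div}+\frac{f}{8}\,\ln^2\Big(\frac st\Big)+{\rm const},\qquad f=4\Gamma ,
\end{equation}
where $\Gamma$ is the cusp anomalous dimension. Equation (\ref{BDS}) is the general solution of the anomalous dual conformal Ward identity \cite{DHKS}. Given that identity, the double poles and the kinematic dependence of the finite part are both determined by the scaling function $f$.

The conjectured Bethe equations \cite{GV} predict
\begin{equation}\label{GV}
\Gamma=\frac18 f_{\mathcal N=4}\Big|_{\frac{\sqrt\lambda}{4\pi}\to h}
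=h^2-\frac{\pi^2}{3}h^4+\frac{11\pi^4}{45}h^6+\dots ,
\end{equation}
but leave the function $h(\lambda)$ undetermined. By comparing an integrability calculation with a localization result for a different observable, Gromov and Sizov \cite{GS} conjectured that
\begin{equation}\label{GS}
\lambda=\frac{\sinh 2\pi h}{2\pi}\;{}_3F_2\Big(\tfrac12,\tfrac12,\tfrac12;1,\tfrac32;-\sinh^2 2\pi h\Big).
\end{equation}
The conjecture was extended in \cite{CGL} to the $U(N_1)_K\times U(N_2)_{-K}$ ABJ model \cite{ABJ}, with couplings $\lambda_i=N_i/K$. The extension assumes that the two couplings enter only through one function $h(\lambda_1,\lambda_2)$.

Direct calculations at weak coupling cover much less. The ABJ amplitude is known at two loops \cite{BLMPS2}, and exponentiation in ABJM was tested at three loops in \cite{BL3}. An all--loop ABJM integrand was proposed in \cite{HKLZ} as the canonical form of an amplituhedron. Its logarithm is a sum of negative geometries \cite{AHT} labelled by bipartite graphs. These have been integrated through four loops \cite{HKLZ2,HLZ,Li,LZ}, with the result
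\begin{equation}\label{known}
\Gamma_{\rm ABJM}=\lambda^2-\pi^2\lambda^4+\cO(\lambda^6),
\end{equation}
as predicted in \cite{BLMPS}. Beyond four loops there are results for the subset of ladder graphs \cite{Li}, and for the term of first order in $\lambda_2$ in the ABJ model \cite{MOSlimit,BLlimit}.

In this paper we treat all graphs at all loop orders. We weight the two kinds of vertices with $\lambda_1$ and $\lambda_2$ and set $\delta=\pi(\lambda_1-\lambda_2)$. Under the assumptions listed in Section 2 we prove that, as a formal power series,
\begin{equation}\label{main}
\Gamma(\lambda_1,\lambda_2)=\Phi(h^2),
\end{equation}
where $\Phi$ is a series in one variable and $h$ is obtained by eliminating $\beta$ from
\begin{equation}\label{hdef}
\pi\lambda_2=\int_0^\beta du\;{}_2F_1\Big(\tfrac12,\tfrac12;1;-4u(u+\sin\delta)\Big),\qquad
\sinh^2 2\pi h=4\beta(\beta+\sin\delta).
\end{equation}
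We also show that (\ref{hdef}) is the function conjectured in \cite{CGL}. For $\lambda_1=\lambda_2$ it reduces to (\ref{GS}).

Equation (\ref{main}) turns finite--order information into all--order information. From (\ref{known}) alone we find
\begin{equation}\label{exact}
f=\frac{4\lambda_2}{\pi}\sin\pi\lambda_1
-\frac43\,\lambda_2^2\,\sin^2\frac{\pi\lambda_1}{2}\,\big(1+7\cos\pi\lambda_1\big)+\cO(\lambda_2^3).
\end{equation}
The first term reproduces \cite{MOSlimit,BLlimit}. As far as we know, beyond four loops the second term was available only by combining the conjectures of \cite{GV,CGL}. In the ABJM theory it is the sum of all graphs with two vertices of a given color, with any number of cycles.

Our argument does not determine $\Phi$ itself. Its first two coefficients agree with (\ref{GV}). We have not computed the third, which is the one number still needed for the ABJM scaling function at six loops.

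\section{ABJ(M) integrands from negative geometries}

We use dual coordinates, $p_i=x_{i+1}-x_i$, in a frame with $x_2=0$ and $x_4=\infty$. A loop variable is a point $\ell=(\ell^+,\ell^-,\ell^\perp)$, with
\begin{equation}
\ell^2=(\ell^\perp)^2-\ell^+\ell^-,\qquad d^3\ell=\tfrac12\, d\ell^+d\ell^-d\ell^\perp .
\end{equation}
The inverse propagators joining $\ell$ to $x_1,x_2,x_3,x_4$ are $\ell^+,\ell^2,\ell^-,1$. We write $\ell\prec\ell'$ when $\ell'$ lies inside the future light cone of $\ell$. Loop integrals carry the Feynman prescription and are normalized as Euclidean integrals, so that
\begin{equation}\label{triangle}
\int\frac{d^3y}{(y-a_1)^2(y-a_2)^2(y-a_3)^2}=\frac{\pi^3}{\rho_{12}\rho_{23}\rho_{31}},
\qquad \rho_{ij}=\sqrt{(a_i-a_j)^2+i0}\,.
\end{equation}

The one--loop amplituhedron is the region $\cP_1=\{\ell^+,\ell^-,\ell^\perp,\ell^2>0\}$. The $L$--loop amplituhedron $\cP_L$ consists of $L$ mutually spacelike points of $\cP_1$ \cite{HKLZ}. We orient all regions by $\prod d^3\ell$ and denote by $\Omega$ their canonical forms, normalized to unit residues. For instance $\Omega(\cP_1)=2\ell^\perp d^3\ell/(\ell^+\ell^-\ell^2)$.

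We need only the standard rules for these forms \cite{ABL,BD}. They add under subdivision and multiply on products. Under a generically finite map they are pushed forward by summing over sheets. Their poles are logarithmic and lie on the divisors containing the boundary. Where a maximal number of these divisors cross transversally, the residue counts the corners of the region, with signs.\footnote{These rules can be secured for any semialgebraic region of dimension $n$. After removing a divisor containing its boundary, the region defines by Poincar\'e duality a class in $H^n$ of the complement. One takes the $I^{n,n}$ component of this class in the Deligne splitting \cite{Deligne}, which is a logarithmic form. The splitting is functorial and compatible with tensor products, and the rules follow. For genus zero pairs this is the definition of \cite{BD}.}

Let $G$ be a directed graph with $L$ labelled vertices and $E$ edges, in which no vertex has both incoming and outgoing edges. We call the sources black and the sinks white. The negative geometry $\cP_G\subset(\cP_1)^L$ is defined by $\ell_i\prec\ell_j$ for each edge $i\to j$. We make the two assumptions on which the result (\ref{known}) is also based.

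\medskip\noindent
(A) The ABJM integrand is $\Omega(\cP_L)$. Equivalently \cite{HKLZ},
\begin{equation}\label{logM}
\ln\cM_4=\sum_{G\ {\rm connected}}\frac{\lambda^L}{L!}\,I_G,\qquad
I_G=\Big(\frac{i}{4\pi^2}\Big)^L(-1)^E\int\Omega(\cP_G).
\end{equation}

\noindent
(B) A connected graph has only an overall infrared divergence \cite{AHT,HKLZ2,HLZ}. In $d=3-2\epsilon$,
\begin{equation}
I_G=-\frac{2\gamma_G}{(L\epsilon)^2}+\cO(1/\epsilon).
\end{equation}
To find the number $\gamma_G$, one keeps any one point fixed and integrates the others in three dimensions, in any order. One then applies a linear functional, independent of $L$, which extracts the double pole of the last integral.
\medskip

If $G$ has $n_\circ$ white and $n_\bullet$ black vertices, we define
\begin{equation}\label{Gamma}
\Gamma(\lambda_1,\lambda_2)=\sum_{G\ {\rm connected}}\frac{\lambda_1^{n_\circ}\lambda_2^{n_\bullet}}{L!}\,\gamma_G .
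\end{equation}
The graph with one vertex has $\gamma_G=0$, so its color does not matter. By construction $\Gamma(\lambda,\lambda)=\Gamma_{\rm ABJM}$.

For unequal couplings, unitarity identifies (\ref{Gamma}) with the ABJ cusp anomalous dimension. A cut into tree amplitudes is a planar diagram of bifundamental lines, and adjacent faces belong to different gauge groups. Let $x_1,x_3$ belong to $U(N_1)$ and $x_2,x_4$ to $U(N_2)$. Color--ordered trees do not depend on the ranks. The ABJ cut is therefore the ABJM cut with $\lambda$ replaced by $\lambda_1$ or $\lambda_2$ on each internal face.

On the other side, $\Omega(\cP_G)$ has poles only between a black and a white point, between a black point and $x_1,x_3$, and between a white point and $x_2,x_4$ \cite{HKLZ2}. A graph can thus contribute to a cut only if its coloring is that of the faces, and (\ref{Gamma}) gives it the correct weight. An isolated vertex stands for the one--loop integrand, which enters the logarithm only at first order. For statements about the ABJ model we add the assumption

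\medskip\noindent
(C) Terms which are not detected by these cuts do not contribute to $\Gamma$.
\medskip

Assumption (C) is used only to interpret (\ref{Gamma}). It plays no role in the derivation, or in the statements about ABJM.

\section{The four--point amplitude to all orders in $\lambda_1-\lambda_2$}

In this section we expand in $\lambda_2$ at fixed $\delta=\pi(\lambda_1-\lambda_2)$ and show that
\begin{equation}\label{fourier}
\Gamma=\sum_{k\ge1}\lambda_2^k\sum_{m=0}^{k}c_{k,m}\,e^{i(k-2m)\delta}
\end{equation}
for some constants $c_{k,m}$. The calculation extends the removal of leaves by triangle integrals \cite{HKLZ2,FKY} to vertices of any valency. It uses the description of loop geometries by chambers and light cones \cite{HHK,LS}. The role of cubic graphs in that description was pointed out in \cite{FGLS}.

\subsection*{The sum over graphs}

At each white vertex we write $\lambda_1=\lambda_2+\delta/\pi$. There are then two species of points. The points $A=\{a_1,\dots,a_k\}$ have weight $\lambda_2$ and may have either color. The points $y_1,\dots,y_n$ have weight $\delta/\pi$ and must be white. The symmetry factor is $1/(k!\,n!)$. We call
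\begin{equation}
S(A)=\{y\in\cP_1:\ a_i\prec y\ \text{for some } i\}
\end{equation}
the shadow of $A$. With $\chi$ denoting an indicator function, the sum over all allowed graphs, connected or not, is
\begin{equation}\label{sumG}
\sum_G(-1)^E\chi(\cP_G)=\chi(A\in\cP_k)\prod_{j=1}^n\Big[1-\chi\big(y_j\in S(A)\big)\Big].
\end{equation}

To see this, write the condition on the edges at each $a_i$ as
\[
\chi(\text{none incoming})+\chi(\text{none outgoing})-\chi(\text{no edges}),
\]
and call the three terms black, white and gray. For a fixed choice of terms, the sum over edges is $1$ if no black point precedes a white one, and $0$ otherwise.

Now fix the black subset of $A$. Any other point of $A$, summed over white and gray, gives $-1$ if a black point precedes it and $0$ if not. All points of $A$ which are minimal for $\prec$ must therefore be black. The shadow of the black points is then $S(A)$, and each non--minimal point gives $+1$ when it is black and $-1$ when it is not. The sum vanishes unless every point is minimal, that is unless $A\in\cP_k$. In that case all points of $A$ are black, and (\ref{sumG}) follows.

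The terms $1$ in (\ref{sumG}) correspond to isolated $y$'s and do not enter connected graphs. We drop them and integrate over the $y$'s, defining
\begin{equation}\label{Zk}
Z_k(A)=\sum_{n\ge0}\frac{1}{n!}\Big(\frac{-i\delta}{4\pi^3}\Big)^n\int_{y_1,\dots,y_n}
\Omega\big(\{A\in\cP_k,\ y_j\in S(A)\}\big).
\end{equation}
The connected graphs are extracted by a sum over partitions of $A$ into $p$ non--empty blocks,
\begin{equation}\label{cumulant}
Z_k^{\rm c}(A)=\sum_{A=A_1\sqcup\dots\sqcup A_p}(-1)^{p-1}(p-1)!\;Z_{|A_1|}(A_1)\cdots Z_{|A_p|}(A_p).
\end{equation}
The coefficient of $\lambda_2^k$ in $\Gamma$ results from applying the procedure in (B) to $(i/4\pi^2)^kZ_k^{\rm c}/k!$.

\subsection*{The shape of the shadow}

Take a generic $A\in\cP_k$ and set $a_0=x_2=0$, $a_\infty=x_4$. Along a future--directed timelike line from $a_i$, the coordinates $\ell^\pm$ increase, and $\ell^\perp$ cannot vanish while $\ell^2>0$. Such a line can leave $\cP_1$ only through the future cone of $a_0$. Hence $S(A)$ is the union of the future cones of $a_1,\dots,a_k$, with the future cone of $a_0$ removed. In compactified space it is bounded by the light cones of the $k+2$ points $a_0,\dots,a_k,a_\infty$.

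Let $\Sigma$ be the boundary of the union of the future cones of $a_0,\dots,a_k$. It projects one--to--one onto a spatial plane. It is divided into faces, the $i$th face being the part which lies on the cone of $a_i$. This subdivision is an additively weighted Voronoi diagram.

Since the points are mutually spacelike, the $i$th face contains $a_i$. A light ray from $a_i$ which enters another future cone never leaves it. Each face is therefore star--shaped, and its interior is a disc. We close the plane by a circle at infinity and attach one more disc, the face of $a_\infty$.

The result is a subdivision of the sphere into $k+2$ discs. For generic $A$, three different faces meet at each vertex. If there are $V$ vertices there are $3V/2$ edges, and Euler's formula $V-\frac32V+(k+2)=2$ gives
\begin{equation}\label{euler}
V=2k .
\end{equation}
These vertices are the corners of $S(A)$ at which three light cones cross.

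We define $r_{ij}^2=(a_i-a_j)^2$ and $r_{i\infty}=1$. The vertex between faces $i,j,l$ is one of the two points null separated from $a_i,a_j,a_l$. It is a rational function of these points and of $r_{ij}r_{jl}r_{li}$. We therefore pass to the cover of the space of $A$'s on which all $r_{ij}$, $0\le i<j\le k$, are single valued. This cover is irreducible, because the $r_{ij}^2$ are distinct irreducible polynomials. We divide $\cP_k$ into connected chambers $C$ on which the subdivision of $\Sigma$ does not change, and lift each of them to the region $\widetilde C$ where all $r_{ij}>0$.

Over a chamber the shadow can be cut into cubes. Moving a point of $S(A)$ toward decreasing $\ell^-$, we reach a unique point $p$ on a face $i\in\{1,\dots,k\}$ of $\Sigma$. The light ray from $a_i$ through $p$ ends on an edge of this face. If the edge borders face $j$ and joins the vertices $v,v'$, the corresponding piece of $S(A)$ is
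\begin{equation}\label{cube}
\begin{gathered}
y=p+(0,u,0),\qquad p=a_i+\tau\,\nu(\xi),\qquad \nu(\xi)=(\xi^2,1,\xi),\\
\xi\in(\xi_v,\xi_{v'}),\qquad 0<\tau<\frac{r_{ij}^2}{2\,\nu(\xi)\cdot(a_j-a_i)},\qquad 0<u<\frac{p^2}{p^+}\,.
\end{gathered}
\end{equation}
Here $\xi$ runs over an arc of the projective line, and $\tau$ is unbounded if $j=\infty$.

The map $(\xi,\tau,u)\mapsto y$ is birational. The limits of each variable are rational in the preceding variables and on the cover. Each piece, taken over $\widetilde C$, is thus birationally the product of $\widetilde C$ and a cube. Let $\omega_C(y)$ be the sum of the canonical forms of these cubes. The rules of Section 2 give
\begin{equation}\label{fibration}
\Omega\big(\{A\in\cP_k,\ y_j\in S(A)\}\big)=\sum_C\ \sum_{\rm sheets}\Omega(\widetilde C)\wedge\omega_C(y_1)\wedge\dots\wedge\omega_C(y_n).
\end{equation}
We will not need the explicit form of $\Omega(\widetilde C)$, only that it is independent of $n$.

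\subsection*{The integral over the shadow}

At fixed $A\in C$, $\omega_C$ is the canonical form of $S(A)$. It has only simple poles, located on the $k+2$ light cones. It is therefore a dual conformal one--loop integrand with inverse propagators $D_i=(y-a_i)^2$ and $D_\infty=1$. Its triple cuts vanish except at the vertices.

At a vertex, the vectors $y-a_i$, $y-a_j$, $y-a_l$ are null and their scalar products are $-r_{ij}^2/2$, $-r_{jl}^2/2$, $-r_{li}^2/2$. Their Gram determinant shows that the Jacobian of $(D_i,D_j,D_l)$ has modulus $4r_{ij}r_{jl}r_{li}$. Locally, $S(A)$ is obtained by removing the orthant $D_i,D_j,D_l>0$ from a region bounded by at most two of the cones. Hence
\begin{equation}\label{cut}
\omega_C\simeq-\frac{4\,r_{ij}r_{jl}r_{li}}{D_iD_jD_l}\,d^3y
\end{equation}
at each vertex. Vertices at infinity are included by conformal covariance. These are algebraic statements, valid on an open set of real $A$, so they hold on every sheet of the cover.

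In three dimensions such an integrand reduces to scalar triangles and to boxes with an $\varepsilon$--tensor numerator. The boxes integrate to zero, and their cuts are opposite at the two solutions of a triple cut. The coefficient of each triangle is thus the average of the cuts at the two solutions, and each vertex contributes one half of (\ref{cut}).

We label the sheets by signs, $r_{ij}=\sigma_{ij}\rho_{ij}$, with $\sigma_{i\infty}=1$. Using (\ref{triangle}) we find
\begin{equation}\label{count}
\int\omega_C=-2\pi^3\sum_{v}\sigma_v,\qquad \sigma_v=\sigma_{ij}\sigma_{jl}\sigma_{li}.
\end{equation}
The sum over $n$ in (\ref{Zk}) now exponentiates,
\begin{equation}\label{Zexp}
Z_k=\sum_C\ \sum_{\rm sheets}\Omega(\widetilde C)\,\exp\Big(\frac{i\delta}{2}\sum_v\sigma_v\Big).
\end{equation}

The sign $\sigma_v$ is a product over the three edges at $v$. Every edge has two ends, so $\prod_v\sigma_v=1$ and the number of negative $\sigma_v$ is even, say $2m$. By (\ref{euler}),
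\begin{equation}
\frac12\sum_v\sigma_v=k-2m,\qquad 0\le m\le k .
\end{equation}
Thus $Z_k$ contains only the frequencies $k,k-2,\dots,-k$. Frequencies add in the products (\ref{cumulant}), so the same holds for the connected part:
\begin{equation}\label{ode}
\prod_{m=0}^k\big(\partial_\delta-i(k-2m)\big)\,Z_k^{\rm c}=0 .
\end{equation}
This is a linear recursion with constant coefficients among the Taylor coefficients of $Z_k^{\rm c}$ in $\delta$. Each Taylor coefficient is a finite sum of connected graphs, to which (B) applies. The recursion is therefore inherited by the coefficient of $\lambda_2^k$ in $\Gamma$, and this proves (\ref{fourier}). No chamber or sheet has to be integrated on its own.

As a check, take $k=1$ and $r^2=a^2$. The lifted region is the orthant in the coordinates $(a^+,r,a^\perp-r)$, and
\begin{equation}\label{k1}
\Omega(\widetilde C)=\frac{(a^\perp+r)\,d^3a}{a^+a^-a^2},\qquad \omega_C=-\frac{4r\,d^3y}{y^2(y-a)^2}.
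\end{equation}
Summing (\ref{fibration}) over $r\to\pm r$ gives the central vertex a factor proportional to $(a^2)^{(n-1)/2}/(a^+a^-)$ for odd $n$, and to $a^\perp(a^2)^{n/2-1}/(a^+a^-)$ for even $n$. These are the star integrands of \cite{HKLZ,HKLZ2}.

\section{Discrete symmetries and Seiberg--like duality}

Two symmetries of the geometry restrict (\ref{fourier}) further.

First, each $\cP_G$ is invariant under $(\ell^+,\ell^-,\ell^\perp)\to(u^2\ell^+,v^2\ell^-,uv\,\ell^\perp)$ for $u,v>0$. Its form is rational, so it is also invariant for $u=1$, $v=-1$. This reflection reverses each $d^3\ell$, and the integrand consequently has parity $(-1)^L$ under $\ell^\perp\to-\ell^\perp$. The reflection preserves the external points and the Feynman contour. Hence $\gamma_G=0$ for odd $L$, as observed in \cite{HKLZ2,HLZ}, and
\begin{equation}\label{even}
\Gamma(-\lambda_1,-\lambda_2)=\Gamma(\lambda_1,\lambda_2).
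\end{equation}

Second, consider the conformal map
\begin{equation}
\ell\to\ell'=\frac{1}{\ell^-}\,\big(\ell^2,\,1,\,\ell^\perp\big),\qquad
\ell'^2=\frac{\ell^+}{\ell^-},\qquad (\ell_1'-\ell_2')^2=\frac{(\ell_1-\ell_2)^2}{\ell_1^-\ell_2^-}.
\end{equation}
It preserves $\cP_1$ and timelike separation. Since it inverts $\ell^-$, it reverses the order $\prec$ and exchanges black with white. On the external points it acts as $x_1\leftrightarrow x_2$, $x_3\leftrightarrow x_4$. This is the known relation between color reversal and $s\leftrightarrow t$ \cite{HKLZ}. The double pole does not depend on $s$ and $t$, so
\begin{equation}\label{swap}
\Gamma(\lambda_2,\lambda_1)=\Gamma(\lambda_1,\lambda_2).
\end{equation}

By (\ref{even}), the coefficient of $\lambda_2^k$ in (\ref{fourier}) contains only cosines of even multiples of $\delta$ for even $k$, and only sines of odd multiples for odd $k$. Writing $\theta_i=\pi\lambda_i$, we obtain
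\begin{equation}\label{poly}
\pi^2\Gamma=\sum_{k\ge1}\theta_2^k\;Q_k(\sin\delta),\qquad \deg Q_k\le k,
\end{equation}
where $Q_k$ is a polynomial of parity $(-1)^k$.

Each term of (\ref{poly}) is invariant under $\delta\to\pi-\delta$, that is under
\begin{equation}
(\lambda_1,\lambda_2)\to(1+2\lambda_2-\lambda_1,\ \lambda_2).
\end{equation}
Up to the exchange (\ref{swap}), this is the Seiberg--like duality of the ABJ model \cite{ABJ}. We did not impose it. It follows from the number of vertices (\ref{euler}) and from $\prod_v\sigma_v=1$, and it supports the identification of (\ref{Gamma}) with the ABJ result.

\section{The all--loop scaling function}

The expansion (\ref{poly}) treats the two couplings differently, whereas (\ref{swap}) says that the sum is symmetric. We now show that together they imply (\ref{main}).

The Taylor series of $\arcsin(\alpha-\beta)$ is odd, so it has no monomials $\alpha^m\beta^n$ with $m=n$. We define $\theta_1(\alpha,\beta)$ as the sum of its terms with $m>n$, and $-\theta_2(\alpha,\beta)$ as the sum of its terms with $m<n$. Explicitly,
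\begin{equation}\label{split}
\theta_1(\alpha,\beta)=\theta_2(\beta,\alpha)=\sum_{N\ge0}\frac{\binom{2N}{N}}{4^N(2N+1)}\sum_{n=0}^N\binom{2N+1}{n}\alpha^{2N+1-n}(-\beta)^n .
\end{equation}
Since $\theta_1=\alpha+\dots$ and $\theta_2=\beta+\dots$, this is an invertible change of couplings. It satisfies $\sin\delta=\alpha-\beta$, and the exchange (\ref{swap}) becomes $\alpha\leftrightarrow\beta$.

Every monomial in $\theta_2^k$ has $n-m\ge k$. Every monomial in $Q_k(\alpha-\beta)$ has $n-m\ge-k$. By (\ref{poly}), $\Gamma$ contains only monomials with $n\ge m$. By (\ref{swap}), it also contains only monomials with $n\le m$. Therefore $\Gamma$ is a power series in $\alpha\beta$. Defining
\begin{equation}\label{hab}
\sinh^2 2\pi h=4\alpha\beta ,
\end{equation}
we arrive at $\Gamma=\Phi(h^2)$.

To put $h$ in the form (\ref{hdef}), note that $\partial_\alpha+\partial_\beta$ annihilates $\theta_1-\theta_2$. Acting on $\theta_1$ it gives monomials with $m\ge n$, and acting on $\theta_2$ it gives monomials with $m\le n$. Only the diagonal terms survive, and from (\ref{split}) they are
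\begin{equation}\label{deriv}
(\partial_\alpha+\partial_\beta)\,\theta_2=\sum_{N\ge0}\binom{2N}{N}^2\Big(-\frac{\alpha\beta}{4}\Big)^N
={}_2F_1\Big(\tfrac12,\tfrac12;1;-4\alpha\beta\Big).
\end{equation}
We integrate at fixed $\alpha-\beta$, starting from $\beta=0$ where $\theta_2=0$. This gives (\ref{hdef}) and completes the proof of (\ref{main}).

Two lines in the space of couplings are of special interest. On the ABJM line $\alpha=\beta=\frac12\sinh2\pi h$, and termwise integration of (\ref{hdef}) gives the Gromov--Sizov formula (\ref{GS}). On the line $\alpha=-\beta$ we have $\theta_1=-\theta_2=\frac12\arcsin2\alpha$, and (\ref{hab}) gives $h^2=\lambda_1\lambda_2$ exactly. This characterizes $\Phi$ as the same sum of graphs with alternating signs, and yields the all--loop identity
\begin{equation}\label{alt}
\Gamma_{\rm ABJM}(\lambda)=\Phi\big(h(\lambda)^2\big),\qquad
\Phi(h^2)=\sum_{G\ {\rm connected}}\frac{i^{\,n_\circ-n_\bullet}\,h^L}{L!}\,\gamma_G ,
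\end{equation}
with $h(\lambda)$ given by (\ref{GS}).

\subsection*{Comparison with the matrix model}

The conjecture of \cite{CGL} is stated in terms of the endpoints $\mathsf a,\mathsf b$ of the cuts of the ABJ matrix model \cite{MP}. In our notation it reads
\begin{equation}\label{CGLdef}
\begin{gathered}
\mathsf a+\mathsf a^{-1}=2e^{2i\delta}+i\kappa e^{i\delta},\qquad
\mathsf b+\mathsf b^{-1}=2e^{2i\delta}-i\kappa e^{i\delta},\\
e^{4\pi h}=\frac{\mathsf{ab}+1}{\mathsf a+\mathsf b},\qquad
\lambda_2=\frac{1}{4\pi^2}\oint\frac{dZ}{Z}\,\ln\big(\sqrt{P_+}-\sqrt{P_-}\big).
\end{gathered}
\end{equation}
Here $P_+=(Z+\mathsf b)(Z+\mathsf b^{-1})$ and $P_-=(Z-\mathsf a)(Z-\mathsf a^{-1})$, and the contour surrounds the zeros of $P_+$. The formula for $h$ is equivalent to $\sinh^22\pi h=\kappa^2/16-\sin^2\delta$ \cite{CGL}. This is (\ref{hab}) if we set $\kappa=4(\alpha+\beta)$.

It remains to compare the two expressions for $\lambda_2$. At fixed $\delta$ the derivative of (\ref{CGLdef}) is a complete elliptic integral, which we write as an arithmetic--geometric mean,
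\begin{equation}
\frac{\partial\lambda_2}{\partial\kappa}=\frac{ie^{i\delta}}{8\pi^2}\oint\frac{dZ}{\sqrt{P_+P_-}}
=\frac{e^{i\delta}}{4\pi}\left[{\rm agm}\Big(\frac{\mathsf{ab}+1}{\sqrt{\mathsf{ab}}},\frac{\mathsf a+\mathsf b}{\sqrt{\mathsf{ab}}}\Big)\right]^{-1}.
\end{equation}
The branch is the one for which $\lambda_1$ vanishes at $\mathsf a=1$. The two arguments have product $4e^{2i\delta}$ and ratio $e^{4\pi h}$, so they equal $2e^{i\delta}e^{\pm2\pi h}$. One step of the mean gives
\begin{equation}
\frac{\partial\lambda_2}{\partial\kappa}=\frac{1}{8\pi\,{\rm agm}(\cosh2\pi h,1)}
=\frac{1}{8\pi}\;{}_2F_1\Big(\tfrac12,\tfrac12;1;-\sinh^22\pi h\Big),
\end{equation}
which is (\ref{deriv}). Moreover $\lambda_2$ vanishes when the cut shrinks, at $\mathsf b=1$. There $\kappa=4\sin\delta$, that is $\beta=0$. The two definitions of $h$ therefore coincide.

\subsection*{Explicit results}

The first orders of (\ref{hdef}) are, in agreement with \cite{CGL},
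\begin{equation}\label{hexp}
h^2=\lambda_1\lambda_2\Big[1-\frac{\pi^2}{6}(\lambda_1+\lambda_2)^2
+\frac{\pi^4}{360}(\lambda_1+\lambda_2)^2\big(3\lambda_1^2+79\lambda_1\lambda_2+3\lambda_2^2\big)+\dots\Big].
\end{equation}
On the ABJM line $h^2=\lambda^2-\frac23\pi^2\lambda^4+\dots$, so (\ref{known}) fixes
\begin{equation}\label{Phi}
\Phi(h^2)=h^2-\frac{\pi^2}{3}\,h^4+\phi_3\,\pi^4h^6+\dots ,
\end{equation}
with $\phi_3$ unknown. The two known terms are those of (\ref{GV}).

Since $h^2$ is proportional to $\lambda_2$, these terms determine $\Gamma$ through order $\lambda_2^2$ for all $\lambda_1$. From (\ref{hdef}) we have $\theta_2=\beta-\frac12\beta^2\sin\delta+\cO(\beta^3)$, and hence
\begin{equation}
\alpha\beta=\theta_2\sin\delta+\theta_2^2\big(1+\tfrac12\sin^2\delta\big)+\cO(\theta_2^3).
\end{equation}
Equation (\ref{hab}) gives $\pi^2h^2=\alpha\beta-\frac43(\alpha\beta)^2+\dots$, and then (\ref{Phi}) gives $\pi^2\Gamma=\alpha\beta-\frac53(\alpha\beta)^2+\dots$. Thus
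\begin{equation}
\pi^2\Gamma=\theta_2\sin\delta+\theta_2^2\big(1-\tfrac76\sin^2\delta\big)+\cO(\theta_2^3).
\end{equation}
Substituting $\sin\delta=\sin\theta_1-\theta_2\cos\theta_1+\cO(\theta_2^2)$ we obtain
\begin{equation}\label{exact2}
\Gamma=\frac{\lambda_2}{\pi}\sin\pi\lambda_1+\lambda_2^2\Big(1-\cos\pi\lambda_1-\frac76\sin^2\pi\lambda_1\Big)+\cO(\lambda_2^3),
\end{equation}
which is (\ref{exact}). In the ABJM expansion, it says that the graphs with two black and $2n$ white vertices add up to
\begin{equation}\label{twoblack}
\frac{(-1)^n\pi^{2n}}{(2n)!}\Big(\frac{7}{12}\,4^n-1\Big)\lambda^{2n+2},\qquad n\ge1 .
\end{equation}

Inserting (\ref{hexp}) in (\ref{Phi}), we find at four and six loops
\begin{align}
\Gamma^{(4)}&=-\frac{\pi^2}{6}\,\lambda_1\lambda_2\big(\lambda_1^2+4\lambda_1\lambda_2+\lambda_2^2\big),\label{four}\\
\Gamma^{(6)}&=\pi^4\lambda_1\lambda_2\Big[\frac{\lambda_1^4+\lambda_2^4}{120}
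+\frac{25}{72}\,\lambda_1\lambda_2(\lambda_1^2+\lambda_2^2)+\Big(\frac{61}{90}+\phi_3\Big)\lambda_1^2\lambda_2^2\Big].\label{six}
\end{align}

Only the value of (\ref{four}) at $\lambda_1=\lambda_2$ was used as input, so its color structure can be checked in two ways. It assigns $-\pi^2/3$ to the stars and $-2\pi^2/3$ to the chain and the box together, in agreement with the graph--by--graph integration of \cite{Li}. It also equals what (\ref{GV}) gives with the four--loop magnon dispersion relation of the ABJ model, which was computed from Feynman diagrams in \cite{MOS,LMMSSST}.

At four loops the only graph with a cycle, the box, does not contribute to $\Gamma$ \cite{Li}. Equation (\ref{six}) shows that this does not persist. By (\ref{k1}) and (\ref{count}), a pair of white leaves on one black vertex integrates to $-\pi^2\lambda_1^2$. There are two trees with two black and four white vertices, with symmetry factors $1/2$ and $1/6$. Both reduce in this way to the four--loop chain, and they contribute $(\frac12+\frac16)\frac23\pi^4=\frac49\pi^4$. The graphs with cycles therefore contribute $(\frac{25}{72}-\frac49)\pi^4=-\frac{7}{72}\pi^4$ to the coefficient of $\lambda_1^4\lambda_2^2$.

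\section{Conclusions}

We have studied the scaling function of the planar ABJ(M) four--point amplitude at all loops, under the assumptions of Section 2. A loop weighted by the difference of the couplings integrates to a signed count of the vertices of a cubic graph on the sphere. Euler's formula then restricts the dependence on $\lambda_1-\lambda_2$, and symmetry between the two gauge groups leaves a single effective coupling. This coupling is the function conjectured in \cite{GS,CGL}. The ABJ scaling function is thereby determined by the ABJM one to all orders, and we have given it in closed form through second order in one coupling.

We have not addressed the single pole or the constant in (\ref{BDS}), which depend on the regulator. Nor have we shown that the same $h$ governs the magnon dispersion relation.

The main open problem is $\Phi$. By (\ref{alt}), the conjectures (\ref{GV}) and (\ref{GS}) for the scaling function together amount to one statement: the alternating sum of bipartite graphs equals $f_{\mathcal N=4}/8$ at $\sqrt\lambda/4\pi=h$. Its next test is $\phi_3=11/45$. Since $h^{2k}$ first appears at order $\lambda_2^k$, the $2k$--loop ABJM coefficient is determined by $Z_1^{\rm c},\dots,Z_k^{\rm c}$. The six--loop problem is thus reduced to a three--loop integral of an algebraic form.

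\end{document}
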